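\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[colorlinks, linktocpage, allcolors=black,breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}
\title[Continuous Edge Chromatic Numbers]{Continuous Edge Chromatic Numbers of Virtually Free Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $\G$ act vertex-transitively on the $d$-regular tree with finite stabilizers and with $n$ orbits of edges, and suppose that every edge can be flipped. We prove that the continuous and Borel edge chromatic numbers of the graph induced by the Bernoulli shift of $\G$ both equal $2d-n$. In particular, a Schreier graph of the free group $\F_n$ has a two-to-one quotient which requires $3n$ colors. The proof combines Borel determinacy with the Lov\'asz--Kneser theorem. We also prove that Vizing's bound holds continuously for every marked group generated by a torsion element and one other element.
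\end{abstract}

\maketitle

\section{Introduction}

Kechris, Solecki and Todorcevic \cite{KST99} showed that a Borel graph $G$ of maximum degree $d$ has Borel edge chromatic number $\chi'_B(G)\leq 2d-1$, and asked whether Vizing's bound $d+1$ holds. Marks \cite{Marks} answered this by using Borel determinacy to construct acyclic $d$-regular Borel graphs which need $2d-1$ colors. Vizing's bound does hold if one may discard a null set for an invariant measure, by Greb\'ik and Pikhurko \cite{GP}, or if the graph has subexponential growth, by Bernshteyn and Dhawan \cite{BD}.

A graph induced by a group action comes with more structure, since its edges are already partitioned into subgraphs of small degree. Suppose there are $n$ parts, of degrees $d_1,\dots,d_n$, and let $d=\sum_i d_i$. Coloring each part greedily from its own palette takes $\sum_i(2d_i-1)=2d-n$ colors. The basic problem is whether the parts can share colors. Gao, Wang and Wang \cite{GWW} showed that for $\Z^n$ all the generators can share a single spare color, so that the continuous edge chromatic number $\chi'_c(F(S,2^{\Z^n}))$ is $|S|+1$ for every generating set $S$; see also \cite{GW}. Weilacher \cite{Weilacher} had used the same kind of sharing for Borel actions of asymptotic separation index $1$. Both arguments rely on marker structures that the shifts of nonamenable groups do not have. Whether $\chi'_B\leq|S|+1$ for all marked groups is \cite[Problem 2]{Weilacher}, where the free groups are proposed as the natural test case.

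In this paper we solve the sharing problem for a large class of virtually free groups, and the answer is the opposite of the one for $\Z^n$: not one color can be saved. Suppose $\G$ acts on a regular tree $T$, transitively on the vertices and with finite vertex stabilizer $K$. Then $K\backslash F(2^\G)$ carries a natural graph $F(T,2^\G)$ whose components are copies of $T$. It is a Schreier graph when $K$ is trivial. We say that an edge of $T$ can be {\em flipped} if some element of $\G$ interchanges its endpoints.

\begin{theorem}\label{thm:main}
Let $d\geq 2$, and let $\G$ act on the $d$-regular tree $T$, transitively on the vertices, with finite stabilizers, and with $n$ orbits of edges. Suppose that every edge can be flipped, and let $G=F(T,2^\G)$. Then $\chi'(G)=d$ and
$$\chi'_c(G)=\chi'_B(G)=2d-n.$$
\end{theorem}

The case $n=1$ gives Marks's value $2d-1$. Every sequence of degrees $d_1,\dots,d_n$ with $d\geq 2$ occurs, so the bound $2d-n$ is optimal for unions of Borel graphs of prescribed degrees. For example, a Borel forest which is given as a union of $n$ Borel $2$-factors may need $3n$ colors, which is Shannon's bound for multigraphs. Such a forest can be obtained from a Schreier graph of the free group $\F_n$ by identifying its vertices in pairs (Corollary~\ref{cor:free}).

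This identification forgets the directions of the generators. Our second theorem shows that when directions are available, colors can be shared without any amenability assumption.

\begin{theorem}\label{thm:two}
Let $(\G,S)$ be a marked group and let $a,b\in S$. Suppose that $a$ has finite order and that all elements of $S\setminus\{a^{\pm1},b^{\pm1}\}$ have finite even order. Then $\chi'_c(F(S,2^\G))\leq |S|+1$.
\end{theorem}

In particular, both edge chromatic numbers equal $5$ for $\Z_p*\Z_q$ and $\Z_p*\Z$ when $p,q\geq3$ are odd. These results fall short of settling \cite[Problem 2]{Weilacher}. The failures of Vizing's bound in Theorem~\ref{thm:main} need $|K|\geq2$, and we do not determine whether $\F_2$ itself requires five colors or six.

The games in the proof of Theorem~\ref{thm:main} are variants of those of Marks \cite{Marks}, which were developed for general local problems in \cite{BCGGRV}. The new step is to turn their winning sets into a coloring of a Kneser graph, so that the lower bound comes from a topological theorem.

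The paper is organized as follows. Section~\ref{sec:2} contains the definitions and the results we quote. In Section~\ref{sec:3} we prove the lower bound in Theorem~\ref{thm:main}. In Section~\ref{sec:4} we construct the continuous colorings and complete the proofs of both theorems.

\section{Preliminaries\label{sec:2}}

Graphs are undirected and simple unless they are called multigraphs. We write $V(G)$ and $E(G)$ for the sets of vertices and edges of $G$. A {\em proper edge $k$-coloring} assigns one of $k$ colors to each edge so that distinct edges with a common endpoint get distinct colors. The least such $k$ is $\chi'(G)$. If $V(G)$ is a Polish space, we regard $E(G)$ as a subspace of the space of unordered pairs, and define $\chi'_B(G)$ and $\chi'_c(G)$ by allowing only Borel and continuous colorings, respectively. Clearly $\chi'(G)\leq\chi'_B(G)\leq\chi'_c(G)$.

Let $\G$ be a countable group. The {\em Bernoulli shift action} on $2^\G$ is given by $(g\cdot x)(h)=x(hg)$. Its {\em free part} $F(2^\G)$, the set of points with trivial stabilizer, is a zero-dimensional Polish space. The space $F(\mathbb N^\G)$ is defined in the same way.

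Let $H\leq\G$ be a finite subgroup and let $R\subseteq\G\setminus H$ be finite and symmetric. We denote by $F(H,R,2^\G)$ the graph on the orbit space $H\backslash F(2^\G)$ with edges
$$\{H\cdot x,\ Hg\cdot x\},\qquad x\in F(2^\G),\ g\in R.$$
A {\em marked group} is a pair $(\G,S)$ where $S$ is a finite symmetric generating set not containing the identity. Its {\em Schreier graph} is $F(S,2^\G)=F(\{1\},S,2^\G)$.

Now suppose $\G$ acts on the $d$-regular tree $T$, transitively on the vertices and with finite stabilizers. Fix a vertex $o$, let $K$ be its stabilizer, and let $R$ be the set of $g\in\G$ such that $go$ is adjacent to $o$. Define
$$F(T,2^\G)=F(K,R,2^\G).$$
For $x\in F(2^\G)$, the map $\pi_x(go)=Kg^{-1}\cdot x$ is an isomorphism from $T$ onto the component of $K\cdot x$, and
\begin{equation}\label{eq:pi}
\pi_{\gamma\cdot x}(\gamma v)=\pi_x(v)\qquad(\gamma\in\G,\ v\in V(T)).
\end{equation}
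Hence each edge $\pi_x(e)$ of $F(T,2^\G)$ has a well-defined {\em type}, namely the $\G$-orbit of $e$.

The following continuous version of the greedy algorithm is standard; see \cite{KST99} and \cite{B23}.

\begin{lemma}\label{lem:greedy}
If $F(H,R,2^\G)$ has maximum degree at most $\Delta$, then it has a continuous proper vertex $(\Delta+1)$-coloring.
\end{lemma}

\begin{proof}
If $U$ is a clopen set of vertices, then so is the set $N(U)$ of its neighbors. Given a vertex $v$, choose a clopen $U\ni v$ which contains no neighbor of $v$. Then $U\setminus N(U)$ is a clopen independent set containing $v$. Thus the vertex set is partitioned into countably many clopen independent sets $U_0,U_1,\dots$. Color them in this order, giving each vertex the least color not yet used on its neighbors. By induction the coloring is continuous on each $U_j$, and so it is continuous.
\end{proof}

In particular, every finite subgroup $H\leq\G$ has a clopen transversal in $F(2^\G)$: take one color class of a continuous proper $|H|$-coloring of $F(\{1\},H\setminus\{1\},2^\G)$.

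Besides Martin's theorem that Borel games are determined \cite{Martin}, we use the following results. A family of sets is {\em intersecting} if no two of its members are disjoint.

\begin{theorem}\label{thm:kneser}
(Lov\'asz \cite{Lovasz}) Let $t\geq1$ and $k\geq 2t$. If the $t$-element subsets of a $k$-element set are covered by $n$ intersecting families, then $n\geq k-2t+2$.
\end{theorem}

\begin{theorem}\label{thm:std}
(Seward--Tucker-Drob \cite{STD}) Every free Borel action of a countably infinite group $\G$ on a standard Borel space admits a Borel equivariant map into $F(2^\G)$.
\end{theorem}

\section{The Lower Bound\label{sec:3}}

In this section $\G$, $T$, $d$ and $n$ are as in Theorem~\ref{thm:main}, and we prove the following.

\begin{theorem}\label{thm:lb}
$\chi'_B(F(T,2^\G))\geq 2d-n$.
\end{theorem}

Every orbit of edges contains an edge at $o$, so $n\leq d$. If $n=d$ there is nothing to prove. We therefore assume $n<d$, let
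$$k=2d-n-1,$$
and suppose toward a contradiction that $F(T,2^\G)$ has a Borel proper edge coloring with a set $C$ of $k$ colors.

Fix a finite set $L$ with $|L|>2^{d\cdot 2^k}$. A {\em configuration} is a function $\omega$ which assigns to each vertex $v$ of $T$ a pair
$$\omega(v)=(g_v,\ell_v)\in\G\times L,$$
such that $g_vo=v$ for all $v$, and $\ell_u\neq\ell_v$ whenever $u$ and $v$ are adjacent. We call $\ell_v$ the {\em label} of $v$. There are finitely many choices at each vertex, so the configurations form a compact metrizable space $\Omega$. The group $\G$ acts continuously on $\Omega$ by
$$(\gamma\cdot\omega)(\gamma v)=(\gamma g_v,\ell_v).$$
Let $\Omega_0$ be the free part of this action.

By Theorem~\ref{thm:std} there is a Borel equivariant map $\theta\colon\Omega_0\to F(2^\G)$. For $\omega\in\Omega_0$ and $e\in E(T)$, let $c(\omega,e)\in C$ be the color of $\pi_{\theta(\omega)}(e)$. Then $c$ is Borel, each $c(\omega,\cdot)$ is a proper edge coloring of $T$, and by \eqref{eq:pi},
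\begin{equation}\label{eq:c}
c(\gamma\cdot\omega,\gamma e)=c(\omega,e).
\end{equation}

Our games may produce configurations outside $\Omega_0$, where $c$ is undefined. As in \cite{Marks}, we use cycles to decide the winner of such plays. A {\em sink} of an orientation is a vertex with no outgoing edge.

\begin{lemma}\label{lem:orient}
There is a Borel $\G$-equivariant map which assigns to each $\omega\in\Omega\setminus\Omega_0$ an orientation $D_\omega$ of $T$ without sinks.
\end{lemma}

\begin{proof}
Let $\G_\omega$ be the stabilizer of $\omega$. If $\gamma\in\G_\omega$ fixes a vertex $v$, then $\gamma g_v=g_v$, so $\gamma=1$. No element of $\G_\omega$ sends a vertex to one of its neighbors, because adjacent labels differ. Hence $\G_\omega\backslash T$ is a $d$-regular multigraph without loops, covered by $T$. When $\omega\notin\Omega_0$ the covering is nontrivial, so $\G_\omega\backslash T$ contains a cycle, possibly of length $2$.

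Let $Q$ be the multigraph whose vertices are the $\G$-orbits of pairs $(\omega,v)$ and whose edges are the $\G$-orbits of pairs $(\omega,e)$, where $\omega\in\Omega\setminus\Omega_0$, $v\in V(T)$ and $e\in E(T)$. Each vertex of $Q$ has exactly one representative $(\omega,o)$ with $g_o=1$. This makes $Q$ a locally finite Borel multigraph on a standard Borel space. Its components are the multigraphs $\G_\omega\backslash T$.

By \cite[Lemma 7.3]{KMi}, a Borel family of finite sets, each contained in a class of a given countable Borel equivalence relation, has a Borel maximal pairwise disjoint subfamily. Thus $Q$ has a Borel maximal family of vertex-disjoint cycles. Let $Z$ be the set of their vertices. Then $Z$ meets every component. Orient each chosen cycle cyclically. For each vertex outside $Z$, choose an edge to a neighbor which is closer to $Z$, and orient it toward that neighbor. Orient each remaining edge arbitrarily. All these choices are from finite sets, so they can be made in a Borel way. No edge receives two orientations, and every vertex has an outgoing edge. Let $D_\omega$ be the lift of this orientation to $T$.
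\end{proof}

Let $E_o$ be the set of the $d$ edges at $o$. For $e\in E_o$, let $T_e$ be the component of $T-e$ which does not contain $o$. The {\em depth} of a vertex is its distance from $o$.

For $\alpha\in L$, $e\in E_o$ and $Y\subseteq C$, we define a game $\mathcal G(\alpha,e,Y)$ in which two players build a configuration $\omega$ with $\omega(o)=(1,\alpha)$. In round $m=1,2,\dots$, player I first defines $\omega$ on the vertices of depth $m$ in $T_e$, and then player II defines $\omega$ on the other vertices of depth $m$. A value $(g_v,\ell_v)$ is allowed if $g_vo=v$ and $\ell_v$ differs from the label of the neighbor of $v$ of depth $m-1$. Player I wins if either
\begin{enumerate}
\item $\omega\in\Omega_0$ and $c(\omega,e)\in Y$, or
\item $\omega\notin\Omega_0$ and $D_\omega$ directs $e$ toward $o$.
\end{enumerate}
This is a Borel game, so it is determined. We say that $e$ {\em forces $Y$ at $\alpha$} if player I has a winning strategy. In that case $e$ also forces every superset of $Y$ at $\alpha$.

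\begin{lemma}\label{lem:vertex}
If every $e\in E_o$ forces $Y$ at $\alpha$, then $|Y|\geq d$.
\end{lemma}

\begin{proof}
Fix a winning strategy for player I in each of the $d$ games. The move of each strategy in round $m$ depends only on vertices of depth less than $m$. We can therefore run all of them together, letting the strategy for $e$ define $\omega$ on $T_e$. The resulting configuration $\omega$ is won by player I in all $d$ games. If $\omega\notin\Omega_0$, then $o$ is a sink of $D_\omega$, which is impossible. So $\omega\in\Omega_0$, and the $d$ distinct colors $c(\omega,e)$ for $e\in E_o$ all belong to $Y$.
\end{proof}

The next lemma is the only place where we use that edges can be flipped.

\begin{lemma}\label{lem:edge}
Let $\alpha,\beta\in L$ be distinct, and let $e,e'\in E_o$ be in the same $\G$-orbit, possibly with $e=e'$. If $e$ does not force $Y$ at $\alpha$, then $e'$ forces $C\setminus Y$ at $\beta$.
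\end{lemma}

\begin{proof}
Let $\tau$ be a winning strategy for player II in $\mathcal G(\alpha,e,Y)$. Write $e=\{o,u\}$ and $e'=\{o,u'\}$. Since $e$ and $e'$ are in the same orbit and $e$ can be flipped, there is $\gamma\in\G$ with
$$\gamma o=u\qquad\text{and}\qquad\gamma u'=o.$$
For each $m\geq 0$, the element $\gamma$ maps
\begin{enumerate}
\item[(i)] the vertices of depth $m+1$ in $T_{e'}$ onto those of depth $m$ outside $T_e$;
\item[(ii)] the vertices of depth $m$ outside $T_{e'}$ onto those of depth $m+1$ in $T_e$.
\end{enumerate}

We describe a strategy for player I in $\mathcal G(\beta,e',C\setminus Y)$. Denote the configuration under construction by $\omega'$. Player I will ensure that $\omega=\gamma\cdot\omega'$ is a play of $\mathcal G(\alpha,e,Y)$ which follows $\tau$.

In round $1$ he sets $\omega'(u')=(\gamma^{-1},\alpha)$. This is allowed because $\gamma^{-1}o=u'$ and $\alpha\neq\beta$, and it gives $\omega(o)=(1,\alpha)$. Now let $m\geq1$. At the start of round $m+1$, the configuration $\omega'$ is known outside $T_{e'}$ up to depth $m$. By (ii), $\omega$ is known on $T_e$ up to depth $m+1$. In particular the first $m$ moves of player I in the other game are known, and $\tau$ prescribes $\omega$ on the vertices of depth $m$ outside $T_e$. By (i), these values correspond exactly to the move that player I must now make in $\omega'$, and he makes this move.

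At the end, player II has won the play $\omega$, and $\gamma e'=e$. If $\omega'\in\Omega_0$, then $c(\omega',e')=c(\omega,e)\notin Y$ by \eqref{eq:c}. Otherwise $D_\omega$ directs $e$ toward $u=\gamma o$, so by equivariance $D_{\omega'}$ directs $e'$ toward $o$. In both cases player I has won the play $\omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
There are $d\cdot 2^k$ pairs $(e,Y)$. By the choice of $L$, there are distinct $\alpha,\beta\in L$ such that, for all of these pairs, $e$ forces $Y$ at $\alpha$ if and only if $e$ forces $Y$ at $\beta$. From now on ``forces'' means ``forces at $\alpha$''.

Let $E_1,\dots,E_n$ be the intersections of $E_o$ with the $n$ orbits of edges, and let $t=d-n\geq 1$. For $1\leq i\leq n$, define
$$\mathcal F_i=\{Y\subseteq C\colon |Y|=t\text{ and some $e\in E_i$ does not force $C\setminus Y$}\}.$$

These families cover all $t$-element subsets of $C$. Indeed, if $|Y|=t$, then $|C\setminus Y|=d-1$, so by Lemma~\ref{lem:vertex} some edge in $E_o$ does not force $C\setminus Y$.

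Each $\mathcal F_i$ is intersecting. To see this, let $Y\in\mathcal F_i$. By Lemma~\ref{lem:edge}, every $e'\in E_i$ forces $Y$ at $\beta$, and hence at $\alpha$. If $Y'$ is disjoint from $Y$, then $Y\subseteq C\setminus Y'$, so every $e'\in E_i$ forces $C\setminus Y'$. Thus $Y'\notin\mathcal F_i$.

Finally, $k-2t=n-1\geq0$. Theorem~\ref{thm:kneser} now gives
$$n\geq k-2t+2=n+1,$$
a contradiction.
\end{proof}

\section{Continuous Proper Edge Colorings\label{sec:4}}

\subsection{Groups acting on trees}

We first complete the proof of the main theorem and derive the consequences stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The components of $G$ are $d$-regular trees, so $\chi'(G)=d$. By Theorem~\ref{thm:lb}, it remains to find a continuous proper edge $(2d-n)$-coloring.

Let $e_1,\dots,e_n$ represent the orbits of edges of $T$, and let $G_i$ be the subgraph of $G$ formed by the edges of type $\G e_i$. The sets $E(G_i)$ form a clopen partition of $E(G)$. Each $G_i$ is regular, say of degree $d_i$, and $\sum_i d_i=d$. Let $H_i$ be the setwise stabilizer of $e_i$, and let $R_i$ be the set of $g\in\G$ such that $ge_i$ and $e_i$ have exactly one common endpoint. Both sets are finite. By \eqref{eq:pi}, the map $H_i\cdot x\mapsto\pi_x(e_i)$ is a homeomorphism onto $E(G_i)$ which identifies $F(H_i,R_i,2^\G)$ with the line graph of $G_i$. This line graph has degree $2d_i-2$. By Lemma~\ref{lem:greedy}, $G_i$ has a continuous proper edge $(2d_i-1)$-coloring. Using disjoint sets of colors for $G_1,\dots,G_n$, we color $G$ with $2d-n$ colors.
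\end{proof}

\begin{corollary}\label{cor:union}
Let $d_1,\dots,d_n$ be positive integers. The largest Borel edge chromatic number of a union of $n$ Borel graphs of maximum degrees at most $d_1,\dots,d_n$ is exactly $\sum_i(2d_i-1)$. It is attained by an acyclic union.
\end{corollary}

\begin{proof}
The upper bound follows by applying the bound of \cite{KST99} to each graph. For the lower bound we may assume $d=\sum_id_i\geq 2$. Let $W$ be the free product of $d$ copies of $\Z_2$ and let $T$ be its Cayley graph. Let $K$ be a group of permutations of the $d$ generators whose orbits have sizes $d_1,\dots,d_n$. Then $\G=W\rtimes K$ acts vertex-transitively on $T$ with stabilizer $K$. Every edge is flipped by a conjugate of a generator of $W$. There are $n$ orbits of edges, and they form subgraphs of degrees $d_1,\dots,d_n$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:free}
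For every $n\geq1$ there is a free continuous action of $\F_n$ on a zero-dimensional Polish space whose Schreier graph, for the free generators, is a double cover of a $2n$-regular forest $G$ with $\chi'_c(G)=\chi'_B(G)=3n$.
\end{corollary}

\begin{proof}
Let $\iota$ be the automorphism of $\F_n$ which inverts each free generator $a_i$, and let $\G=\F_n\rtimes\langle\iota\rangle$. This group acts on the Cayley graph $T$ of $\F_n$ with vertex stabilizer $K=\langle\iota\rangle$ and $n$ orbits of edges. The edge $\{1,a_i\}$ is flipped by $w\mapsto a_i\iota(w)$. So Theorem~\ref{thm:main} applies to $G=F(T,2^\G)$ with $d=2n$. The map $x\mapsto K\cdot x$ is a two-to-one covering of $G$ by the Schreier graph of the action of $\F_n$ on $F(2^\G)$.
\end{proof}

\subsection{Groups with a torsion generator}

We turn to Theorem~\ref{thm:two}. We need one finite lemma, which is an instance of the usual list coloring argument for cycles \cite{ERT}.

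\begin{lemma}\label{lem:cycle}
Suppose that each vertex $v$ of an odd cycle is given a color $f(v)\in\{1,2,3,4\}$. Then the cycle has a proper edge coloring with these four colors in which no edge at $v$ has color $f(v)$.
\end{lemma}

\begin{proof}
Give the edge $\{u,v\}$ the list $\{1,2,3,4\}\setminus\{f(u),f(v)\}$, which has at least two elements. Suppose first that all lists are equal. If they had two elements, then $f$ would be a proper $2$-coloring of an odd cycle. So they have three elements, and we can color greedily.

Otherwise there are adjacent edges $e,e'$ and a color in the list of $e$ which is not in the list of $e'$. Give $e$ this color, and color the other edges greedily around the cycle, finishing with $e'$. At each step at most one color of the current list is excluded.
\end{proof}

\begin{proposition}\label{prop:five}
Let $\G$ be a countable group and let $a,b\in\G$ be such that $a,a^{-1},b,b^{-1}$ are distinct and $a$ has finite odd order. Then $F(\{1\},\{a^{\pm1},b^{\pm1}\},2^\G)$ has a continuous proper edge $5$-coloring.
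\end{proposition}

\begin{proof}
Let $H=\langle a\rangle$. A clopen transversal for $H$ identifies each $H$-orbit with $H$ in a continuous way. If $b\in H$, the components of the graph are copies of a finite simple $4$-regular graph. We color this graph by Vizing's theorem and copy the coloring to every component.

Assume $b\notin H$. Then the $a$-edges form an odd cycle on each $H$-orbit, and each $b$-edge joins two different $H$-orbits. Applying Lemma~\ref{lem:greedy} to $F(H,\{b^{\pm1}\},2^\G)$, we obtain a continuous function $\rho\colon F(2^\G)\to\{1,\dots,q\}$ such that
$$\rho(a\cdot x)=\rho(x)\qquad\text{and}\qquad\rho(b\cdot x)\neq\rho(x)$$
for all $x$. Call $x$ a {\em peak} if $\rho(x)$ exceeds both $\rho(b\cdot x)$ and $\rho(b^{-1}\cdot x)$, and let
$$M=\{\{x,b\cdot x\}\colon x\text{ is a peak}\}.$$
If $x$ is a peak, then $b\cdot x$ is not. Since $x\mapsto b\cdot x$ is injective, $M$ is a matching. It is clopen, and we give its edges the color $5$.

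Direct each $b$-edge outside $M$ toward the endpoint with the larger value of $\rho$. Every vertex has at most one incoming edge. Indeed, only a peak has two $b$-neighbors with smaller values of $\rho$, and one of the two edges to them is in $M$.

We color the edges outside $M$ with $\{1,2,3,4\}$ in $q$ stages. At stage $j$, consider an $H$-orbit $O$ on which $\rho=j$. For $x\in O$, the only edge at $x$ outside $M$ which has already been colored is its incoming edge, if it has one. Let $f(x)$ be the color of this edge, and let $f(x)=1$ if there is none. Color the $a$-edges of $O$ by Lemma~\ref{lem:cycle}. Then, for each $x\in O$, give the outgoing edges at $x$ distinct colors in $\{1,2,3,4\}$ which are not yet used at $x$. This is possible because $x$ has degree $4$. It creates no conflict at the other endpoint $y$ of such an edge, since $\rho(y)>j$ and $y$ has no other incoming edge.

After stage $q$ we have a proper edge coloring. On each orbit we make the lexicographically least valid choice, using its identification with $H$. This choice depends on finitely many values of continuous functions already defined. Thus the coloring is continuous.
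\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $s\in S$ has finite even order, the $s$-edges form a perfect matching or a disjoint union of even cycles. Using a clopen transversal for $\langle s\rangle$, we color them continuously with $|\{s,s^{-1}\}|$ colors of their own. At most two pairs of generators remain. If one pair $s^{\pm1}$ remains, the line graph of the $s$-edges is isomorphic to $F(\{1\},\{s^{\pm1}\},2^\G)$, so three more colors suffice by Lemma~\ref{lem:greedy}. If two pairs remain, five more colors suffice by Proposition~\ref{prop:five}. In all cases we use at most $|S|+1$ colors.
\end{proof}

\begin{corollary}
Let $p,q\geq3$ be odd, and let $\G$ be $\Z_p*\Z_q$ or $\Z_p*\Z$ with the standard generating set $S=\{a^{\pm1},b^{\pm1}\}$. Then $\chi'_c(F(S,2^\G))=\chi'_B(F(S,2^\G))=5$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:two}. The lower bound is an application of \cite[Lemma 2.1]{Marks}. That lemma states that for every Borel $A\subseteq F(\mathbb N^\G)$, either there is a continuous $\langle a\rangle$-equivariant injection of $F(\mathbb N^{\langle a\rangle})$ into $A$, or there is a continuous $\langle b\rangle$-equivariant injection of $F(\mathbb N^{\langle b\rangle})$ into the complement of $A$.

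Suppose there is a Borel proper edge $4$-coloring, and pull it back to $F(\mathbb N^\G)$ by Theorem~\ref{thm:std}. The edges of color $1$ form a perfect matching. Let $A$ be the set of points which are matched along an $a$-edge. In either alternative we obtain a perfect matching of an odd cycle or a Borel perfect matching of the Schreier graph on $F(\mathbb N^{\Z})$. The first is impossible. The second would give a Borel proper vertex $2$-coloring of $F(2^{\Z})$, which does not exist \cite{KST99}.
\end{proof}

\end{document}
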